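\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}

\title{On algebraic integrability of convex bodies\\ without smoothness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body is algebraically integrable if the volume cut off from it by a hyperplane is an algebraic function of the hyperplane. Answering a question of Arnold, Shan recently proved that in odd dimensions the only such convex bodies with $C^\infty$ boundary are the ellipsoids. This paper treats arbitrary convex bodies, and algebraic dependence is required only along families of parallel hyperplanes. In odd dimensions, a convex body with this property is shown to be an ellipsoid unless its Gauss curvature vanishes almost everywhere. In particular, it is an ellipsoid if it is $C^1$ or strictly convex. In dimension three, all algebraically integrable convex bodies are determined.
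\end{abstract}

\section{Introduction and main results}

Our subject is a problem of Arnold that goes back to Newton: for which bodies is the volume cut off by a hyperplane an algebraic function of the hyperplane? We consider it for convex bodies of arbitrary regularity.

Let $K\subseteq\R^d$ be a convex body, i.e.\ a compact convex set with non-empty interior. For $u\in\R^d\setminus\{0\}$, let $h_-(u)$ and $h_+(u)$ be the minimum and the maximum of $\ip{u}{\cdot}$ on $K$. With $\Ha^k$ denoting Hausdorff measure, put
\[
V_u(t)=\Ha^d\{x\in K\mid \ip ux\le t\},\qquad
A_u(t)=|u|^{-1}\Ha^{d-1}\{x\in K\mid \ip ux= t\}.
\]
The section function $A_u$ is the derivative of $V_u$.

\begin{definition}
The body $K$ is \emph{algebraically integrable} if there is a non-zero polynomial $Q$ with $Q(u,t,V_u(t))=0$ for all $u$ and $t$. It \emph{has algebraic sections} if, for every $u$ in a set of positive outer Lebesgue measure, there is a non-zero polynomial $Q_u$ with $Q_u(t,A_u(t))=0$ for all $t$.
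\end{definition}

The first property implies the second, because the derivative of an algebraic function is algebraic. The second assumes nothing about the dependence on $u$. It includes the algebraically $t$-integrable bodies of \cite{Ag1} and the bodies with algebraic Radon transform of \cite{survey}, where the equation depends continuously on $u$.

\subsection{Known results}

Ellipsoids in odd dimensions are algebraically integrable, and so are polytopes in all dimensions. Newton showed that no convex body in the plane with $C^\infty$ boundary is. Arnold asked what happens in higher dimensions \cite[Problems 1987-14, 1988-13, 1990-27]{Ar}; see \cite{survey} for an account of the subject. Vassiliev \cite{Va1} extended Newton's result to all even dimensions. There, infinite smoothness is essential: for every finite $N$ there are algebraically integrable bodies with $C^N$ boundary in even dimensions \cite[Section 2.1]{survey}.

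In odd dimensions, Koldobsky, Merkurjev and Yaskin \cite{KMY} proved that a convex body with $C^\infty$ boundary is an ellipsoid if its section functions are polynomials of bounded degree on their supports. Agranovsky \cite{Ag1} reached the same conclusion for algebraically $t$-integrable $C^\infty$ bodies, provided that the equation has no real singular points. Shan \cite{Shan} recently settled Arnold's question for convex bodies with $C^\infty$ boundary, using Picard--Lefschetz theory and semisimplicity of monodromy. His theorem also covers convex bodies with $C^\infty$ semialgebraic boundary whose section function is algebraic in $(u,t)$ jointly. Non-convex bodies, for which see \cite{Va2}, are not considered here.

To our knowledge, two questions have remained open. The first is whether finite smoothness admits other examples in odd dimensions, as it does in even dimensions, and more generally what the algebraically integrable convex bodies are. The second is whether the conclusion of \cite{KMY,Ag1} holds for an arbitrary algebraic equation in $t$. The results above do not answer this even for $C^\infty$ bodies.

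\subsection{Main results of the paper}

We call a convex body \emph{flat} if the Gauss curvature of its boundary vanishes $\Ha^{d-1}$-almost everywhere.

\begin{theorem}\label{main1}
Let $d\ge3$ be odd and let $K\subseteq \R^d$ be a convex body with algebraic sections. Then $K$ is semialgebraic, and it is either an ellipsoid or flat.
\end{theorem}

\begin{corollary}\label{main2}
Let $d\geq 3$ be odd and let $K\subseteq\R^d$ be a convex body which is strictly convex or has $C^1$ boundary. Then the following are equivalent: $K$ is algebraically integrable; $K$ has algebraic sections; $K$ is an ellipsoid.
\end{corollary}

This contains Shan's theorem, and our proof does not use it. The corollary fails in the plane, where the lens between two parabolas is algebraically integrable.

In dimension three we also determine the flat bodies that occur. Recall that a Nash function is a real analytic semialgebraic function.

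\begin{definition}
A convex body $K\subseteq\R^3$ is \emph{cylindrical of order $k$} if it is semialgebraic and all but finitely many of its extreme points have a neighborhood in which $K$ is given, in suitable affine coordinates, by
\begin{equation}\label{chart}
x\ge\varphi(z),\qquad y\ge\psi(z).
\end{equation}
Here $\varphi$ and $\psi$ must be Nash functions such that $p(\varphi(z),\psi(z),z)$ has an algebraic primitive for every polynomial $p$ of degree at most $k$.
\end{definition}

\begin{theorem}\label{main3}
Let $K\subseteq\R^3$ be any convex body.
\begin{itemize}
\item[(i)] $K$ is algebraically integrable if and only if it is an ellipsoid or cylindrical of order $2$.
\item[(ii)] $K$ has algebraic sections if and only if it is an ellipsoid or cylindrical of order $1$.
\end{itemize}
\end{theorem}

For instance, the body $\{z^2\le x\le1,\ z^2\le y\le 1\}$ is algebraically integrable, while a cone over a parabolic segment is not. We do not classify the flat bodies for $d\ge5$.

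The strategy for Theorem \ref{main1} comes from Svane's proof that local digital algorithms for intrinsic volumes are biased \cite[Section 3.4]{Sv}. She observes that an identity between volume expressions which holds for a set of normal vectors of positive measure persists under analytic continuation in the normals. This remains so when the path leaves the region where the expressions describe the given set, and at a suitable endpoint the identity is seen to fail.

We apply this principle to the identities between the branches of the Cauchy transform of $A_u$. For odd $d$, this transform has a logarithmic singularity at each supporting hyperplane touching a curved part of $\partial K$. Continuation in $u$ carries the singularity to all the complex tangent hyperplanes of that part. If $K$ has algebraic sections, these must again be supporting hyperplanes when $u$ is real, so there are only two of them in each direction.

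Some of the ingredients have a history of their own. Monodromy was brought into the problem by Newton, Arnold and Vassiliev. The polynomial dependence of moments on $u$ was used to characterize ellipsoids by Boman \cite{Bo}, and the branching of Cauchy integrals of algebraic functions of one variable is studied in \cite{PRY}.

\section{The Cauchy transform of a convex body}

\subsection{Preliminaries}\label{prelim}

We use the basic theory of semialgebraic sets \cite{BCR} freely. A continuous function on an interval or on $\R^d$ that satisfies a non-trivial polynomial equation is semialgebraic. Indeed, off an algebraic hypersurface it follows one of the real roots on each of finitely many components, and its graph is the closure of this part. A semialgebraic set is a finite union of Nash manifolds. Hence a semialgebraic convex body is either flat, or its boundary has an open Nash piece of positive Gauss curvature.

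A holomorphic germ in one variable is called \emph{finitely valued} if it continues along all paths avoiding some finite set, and only finitely many germs arise from closed paths. Algebraic germs are finitely valued, and the class is closed under sums, products and derivatives. If $F$ is finitely valued and $F'$ is algebraic, then $F$ is algebraic, being an abelian integral without periods or residues.

A distribution on $\R$ is \emph{holonomic} if it is annihilated by a non-zero linear differential operator with polynomial coefficients.

\begin{lemma}\label{holonomic}
The distribution $A_u$ is holonomic if $A_u$ satisfies a non-trivial polynomial equation, and also if $K$ is semialgebraic.
\end{lemma}

\begin{proof}
In the first case, $A_u$ consists of finitely many Nash pieces. Each satisfies a linear differential equation with polynomial coefficients. A common left multiple of these operators takes $A_u$ to a distribution with finite support, and this is annihilated by a polynomial.

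The second case is a known consequence of Bernstein's theory \cite{Be}, see \cite{Oa}. The indicator function of a set defined by polynomial inequalities is a holonomic distribution on $\R^d$, and integrating a compactly supported holonomic distribution over some of the variables preserves holonomicity.
\end{proof}

\subsection{A differential equation}

Extend $\ip{\cdot}{\cdot}$ bilinearly to $\C^d$. For $u\in\C^d$, the set $\ip uK=\{\ip ux\mid x\in K\}$ is a compact convex subset of $\C$, so its complement is connected. The \emph{Cauchy transform}
\[
C(u,t)=C_u(t)=\int_K\frac{dx}{t-\ip ux}
\]
is holomorphic on the open set $\{(u,t)\mid t\notin\ip uK\}$. For large $|t|$,
\begin{equation}\label{laurent}
C_u(t)=\sum_{k\ge0}t^{-k-1}\int_K\ip ux^k\,dx,
\end{equation}
and the coefficients are real polynomials in $u$. For real $u\neq 0$ we have $C_u(t)=\int A_u(s)(t-s)^{-1}ds$, and hence for almost all real $t$
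\begin{equation}\label{jump}
C_u(t-i0)-C_u(t+i0)=2\pi i\,A_u(t).
\end{equation}

\begin{proposition}\label{ode}
Suppose $A_u$ is holonomic for all $u$ in a set of positive outer measure. Then there are $\ell_0,\dots,\ell_r\in\R[u,t]$ with $\ell:=\ell_r\ne0$ such that
\begin{equation}\label{L}
\sum_{j=0}^r\ell_j(u,t)\,\partial_t^jC(u,t)=0.
\end{equation}
Moreover, $\ell(u,h_\pm(u))=0$ for all real $u\neq0$, and $K$ is semialgebraic.
\end{proposition}

\begin{proof}
For a compactly supported distribution $T$ in the variable $s$, let $\widehat T(t)=T((t-s)^{-1})$. Then $\widehat{T'}=(\widehat T)'$ and $\widehat{sT}=t\widehat T-T(1)$. So if an operator $L$ with polynomial coefficients annihilates $A_u$, then $LC_u$ is a polynomial, and $\partial_t^NL$ annihilates $C_u$ for large $N$.

It follows that there is an $m$ such that the functions $t^i\partial_t^jC_u$, $0\le i,j\le m$, are linearly dependent for all $u$ in a set of positive outer measure. By \eqref{laurent}, their Laurent coefficients at infinity form a matrix with $(m+1)^2$ columns and entries in $\R[u]$. Its maximal minors vanish on that set and hence identically. A non-zero kernel vector over $\R[u]$ gives \eqref{L}.

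Let $u\ne0$ be real. By \eqref{L}, $C_u$ continues analytically from either half-plane across every real $t$ with $\ell(u,t)\neq0$. By \eqref{jump}, $A_u$ agrees almost everywhere with an analytic function near such a point. This is impossible at $h_\pm(u)$, where $A_u$ is positive on one side and zero on the other. Thus $\ell(u,h_\pm(u))=0$. The support function $h_+$ is therefore semialgebraic, and so is $K$.
\end{proof}

\section{Continuation in the normal vector}

Throughout this section, $K$ is a convex body with algebraic sections. By Lemma \ref{holonomic} and Proposition \ref{ode}, it is semialgebraic, and we fix an equation \eqref{L}.

\subsection{Branches of the Cauchy transform}

Let $\Sigma_u$ be the set of roots of $\ell(u,\cdot)$. Choose a non-empty Zariski open set $G\subseteq\C^d\setminus\{0\}$ on which $\ell(u,\cdot)$ has maximal degree and the maximal number of distinct roots. Over $G$, the roots are locally holomorphic functions of $u$. The set $G$ is connected. If $P$ is an irreducible factor of $\ell$ over $\C$ that involves $t$, then $P(u,\cdot)$ has simple roots for $u\in G$, and
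\[
Z_P=\{(u,\sigma)\in G\times\C\mid P(u,\sigma)=0\}
\]
is a connected complex manifold.

Given $u_0\in G$, surround the points of $\Sigma_{u_0}$ by disjoint closed discs, and choose a point $b$ outside these discs and outside $\ip{u_0}K$. Let $N\subseteq G$ be a ball around $u_0$ so small that, for $u\in N$, the roots stay in the interiors of their discs and $b\notin\ip uK$. The groups $\pi_1(\C\setminus\Sigma_u,b)$, $u\in N$, are then identified with a single countable group $\Pi$.

By \eqref{L}, the germ of $C_u$ at $b$ can be continued along any $g\in\Pi$. We write $gC_u$ for the result, with the convention that this is a left action. Solutions of linear differential equations depend holomorphically on parameters, so $gC:(u,t)\mapsto gC_u(t)$ is holomorphic near $N\times\{b\}$. A \emph{lasso} around a root $\sigma$ is an element of $\Pi$ freely homotopic to a small positive circle around $\sigma$. The lassos around $\sigma$ form a conjugacy class.

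\begin{definition}
The point $u_0$ is \emph{tame} if $gC-C$ has a finite $\Pi$-orbit for every $g\in\Pi$. A root $\sigma\in\Sigma_{u_0}$ is \emph{logarithmic} if there is a lasso $\lambda$ around it such that the functions $\lambda^kC$, $k\in\Z$, are pairwise different.
\end{definition}

The functions are compared here as functions of both $u$ and $t$. By the identity theorem, the definition is not affected by shrinking $N$. It is not affected by the choice of $b$ either, since two base points can be joined by a path outside $\ip{u_0}K\cup\Sigma_{u_0}$. The same discs and base point serve for all points near $u_0$, so both properties are locally constant. By connectedness we obtain:

\begin{lemma}\label{principle}
If one point of $G$ is tame, then all are. If $\sigma$ is a logarithmic root for one $(u,\sigma)\in Z_P$, then this holds for all $(u,\sigma)\in Z_P$.
\end{lemma}

\begin{lemma}\label{tame}
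Every point of $G$ is tame. For real $u\in G$, the germ of $A_u$ at any point of $\R\setminus \Sigma_u$ is finitely valued.
\end{lemma}

\begin{proof}
Countably many of the balls $N$ cover $G$. Hence in one of them, the real $u$ with $A_u$ algebraic form a set of positive outer measure. For $g,g'\in\Pi$, the identity
\begin{equation}\label{relation}
g'(gC_u-C_u)=gC_u-C_u
\end{equation}
holds either for all $u\in N$ or only on a proper analytic subset, and the latter meets $\R^d$ in a null set. We may therefore fix a real $u\in N$ such that $A_u$ is algebraic and every identity \eqref{relation} valid at $u$ is valid on all of $N$.

Represent $g$ by a loop that crosses $[h_-(u),h_+(u)]$ finitely many times. By \eqref{jump}, each crossing changes $C_u$ by $\pm2\pi i$ times a germ of $A_u$. Continuations of algebraic germs are algebraic, so $gC_u-C_u$ is algebraic. Its stabilizer in $\Pi$ thus has finite index. By the choice of $u$, this is also the stabilizer of $gC-C$. Hence $u$ is tame, and Lemma \ref{principle} gives the first claim.

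For the second claim, it suffices to consider a point of $(h_-(u),h_+(u))$. Let $g$ cross the interval exactly once, at this point. Then $gC_u-C_u$ is a continuation of $\pm2\pi iA_u$.
\end{proof}

\subsection{Logarithmic roots}

Tameness forces a logarithmic root to be a branch point of every branch of $C$.

\begin{lemma}\label{nolasso}
No lasso around a logarithmic root fixes $C$.
\end{lemma}

\begin{proof}
Suppose $\lambda C=C$ for a lasso $\lambda$ around $\sigma$. Every lasso around $\sigma$ has the form $g^{-1}\lambda g$, and
\[
(g^{-1}\lambda g)^kC=g^{-1}\bigl(C+\lambda^k(gC-C)\bigr).
\]
By Lemma \ref{tame}, this takes only finitely many values as $k$ varies. So $\sigma$ is not logarithmic.
\end{proof}

\begin{proposition}\label{roots}
Let $P$ be an irreducible factor of $\ell$, involving $t$, whose roots are logarithmic.
\begin{itemize}
\item[(i)] We have $\sigma\in\ip uK$ for all $(u,\sigma)\in Z_P$. Up to a constant factor, $P$ is homogeneous in $(u,t)$ and monic in $t$.
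\item[(ii)] If $u_0\in G$ is real and $\sigma(u)$ is a holomorphic root of $P$ near $u_0$, then $\nabla\sigma(u_0)\in\partial K$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $\sigma\notin\ip uK$, there is a lasso around $\sigma$ in the complement of $\ip uK$. It stays in this complement for nearby $u$, so it fixes $C$. This contradicts Lemma \ref{nolasso}.

Hence the $k$th elementary symmetric function of the roots of $P(u,\cdot)$ is holomorphic on $G$ and bounded by a constant times $|u|^k$. By Riemann's extension theorem and Cauchy's estimates, it is a homogeneous polynomial of degree $k$. So $P$ is its leading coefficient times a homogeneous polynomial monic in $t$. By irreducibility, the leading coefficient is constant.

(ii) By (i), $\sigma(u)$ is real for real $u$, so $x_0=\nabla\sigma(u_0)$ is real. Suppose $x_0\notin\partial K$. Choose a cube $B$ disjoint from $\partial K$, with $x_0$ in its interior and with no vertex on the hyperplane $\ip{u_0}{x}=\sigma(u_0)$. The facet hyperplanes of $B$ cut $K$ into semialgebraic convex bodies $K_1,\dots,K_m$. Each of these either equals $B$ or does not contain $x_0$. Their Cauchy transforms $C^1,\dots,C^m$ add up to $C$. By Lemma \ref{holonomic} and Proposition \ref{ode}, each $C^j$ satisfies an equation of the form \eqref{L}, with leading coefficient $\ell^{(j)}$, say.

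The conditions on $B$ are preserved under small real perturbations of $u_0$. We may therefore assume that, near $(u_0,\sigma(u_0))$, the zero set of $\ell\,\ell^{(1)}\cdots\ell^{(m)}$ is just the graph of $\sigma$. Let $D$ be a closed disc of small radius $r$ around $\sigma(u_0)$, and let $\lambda$ be its boundary circle, based at $b=\sigma(u_0)+ir$. This is a lasso around $\sigma$. If $N$ is a sufficiently small ball around $u_0$, then each $\lambda C^j-C^j$ is holomorphic near $N\times\{b\}$. We claim that these functions vanish.

Suppose first that $K_j=B$. For real $u\in N$, the section function of $B$ is a polynomial on a neighborhood of $D\cap\R$, by the choice of the vertices. So $C^j_u$ extends holomorphically from the upper half-plane to a neighborhood of $D$. Thus $\lambda C^j_u=C^j_u$ for real $u\in N$, and hence for all $u\in N$.

Otherwise, choose $v\in\R^d$ with $\ip v{x_0}>\max_{x\in K_j}\ip vx$. Since
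\[
\im\sigma(u_0+i\eps v)=\eps\ip v{x_0}+O(\eps^2),
\]
the open set of $u\in N$ satisfying
\[
\im\sigma(u)>\mu(u):=\max_{x\in K_j}\im\ip ux
\]
is non-empty. For such $u$, the loop $\lambda$ is homotopic in $D\setminus\{\sigma(u)\}$ to a loop in the half-plane $\im t>\mu(u)$, where $C^j_u$ is single-valued. So $\lambda C_u^j=C^j_u$ on a non-empty open subset of $N$, and hence on all of $N$.

Summing over $j$ gives $\lambda C=C$, which contradicts Lemma \ref{nolasso}.
\end{proof}

\subsection{Bodies that are not flat}

The parity of $d$ has not been used so far. It is what provides a logarithmic root.

\begin{proof}[Proof of Theorem \ref{main1}]
We already know that $K$ is semialgebraic. Suppose it is not flat, and let $M$ be a connected open Nash piece of $\partial K$ with positive Gauss curvature. The inner normal vectors of $M$ fill a connected open cone $U$. On $U$, the function $h_-$ is analytic and $\nabla h_-(u)$ is the point of $M$ with inner normal $u$. In particular, the Hessian of $h_-$ has rank $d-1$. By Proposition \ref{ode}, some irreducible factor $P$ of $\ell$ satisfies $P(u,h_-(u))=0$ on $U$.

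Fix $u\in U\cap G$ and write $h=h_-(u)$. Near its lowest point, $M$ is a graph over $u^\perp$. By the Morse lemma, $\ip u\cdot=h+|y|^2$ in suitable analytic coordinates $y\in\R^{d-1}$ on $M$. So for small $t-h>0$,
\[
A_u(t)=\int_{|y|^2\le t-h}J(y)\,dy=(t-h)^{(d-1)/2}\sum_{k\ge0}c_k(t-h)^k,
\]
where $J$ is a positive analytic function and $c_0>0$. As $d$ is odd, the right hand side is a non-zero holomorphic function $a(t)$ near $h$. By \eqref{jump}, going $k$ times around $h$ changes $C_u$ by $\pm2\pi ika$. Thus $h$ is a logarithmic root. By Lemma \ref{principle}, all roots of $P$ are logarithmic, and Proposition \ref{roots} applies.

Every local root $\sigma(u)$ of $P$ is therefore homogeneous of degree one. Hence $\ip u{\nabla\sigma(u)}=\sigma(u)$, and $u$ lies in the kernel of the Hessian of $\sigma$. The Hessian has rank $d-1$ at one point of the connected manifold $Z_P$, and so outside a proper analytic subset. Thus there is a dense set of real $u\in G$ at which it has rank $d-1$ for all roots.

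Let $u$ be such a point and $\sigma$ a root. The map $\nabla\sigma$ takes a small real neighborhood of $u$ onto a smooth hypersurface with tangent space $u^\perp$ at $\nabla\sigma(u)$. By Proposition \ref{roots}(ii), this hypersurface lies in $\partial K$. A supporting hyperplane of $K$ at $\nabla \sigma(u)$ must be tangent to it, and hence equals $\{x\mid\ip ux=\sigma(u)\}$. We conclude that $\sigma(u)\in\{h_-(u),h_+(u)\}$.

The roots of $P(u,\cdot)$ are simple, so $P$ has degree at most two. The degree is not one, because $h_-$ is not linear on $U$. Hence $P=(t-\ip cu)^2-q(u)$ for a vector $c$ and a quadratic form $q$, and its two roots are $h_\pm(u)$ for a dense set of real $u$. By continuity,
\[
h_+(u)+h_-(u)=2\ip cu,\qquad (h_+(u)-h_-(u))^2=4q(u)
\]
for all real $u$. So $c$ is real, $q$ is positive definite, and $h_+(u)=\ip cu+\sqrt{q(u)}$ is the support function of an ellipsoid.
\end{proof}

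\begin{proof}[Proof of Corollary \ref{main2}]
It is enough to show that a semialgebraic convex body $K$ as in the statement is not flat. A Nash hypersurface with vanishing Gauss curvature contains line segments, which settles the strictly convex case. If $\partial K$ is $C^1$, its Gauss map is a semialgebraic surjection onto $S^{d-1}$. It therefore has rank $d-1$ on some open Nash piece.
\end{proof}

The next example shows that the whole section function is needed, and not only its behavior for small caps.

\begin{example}
Let $d\geq 3$ be odd and $K=\{x\in[0,1]^d\mid\sum\sqrt{x_j}\ge1\}$. The curved part of $\partial K$ is parametrized by $x_j=y_j^2$, where $y_j>0$ and $\sum y_j=1$. It has positive Gauss curvature and does not lie on a quadric. Suppose all $u_j>0$ and $t-h_-(u)>0$ is small. Projecting along the last coordinate shows that $A_u(t)$ is proportional to the integral of $y_1\cdots y_{d-1}$ over $\{\sum y_j=1,\ \sum u_jy_j^2\le t\}$. This is an ellipsoid of even dimension with fixed center, scaled by $\sqrt{t-h_-(u)}$. So $A_u$ is a polynomial near $h_-(u)$.

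Agranovsky \cite{Ag2} conjectured that only quadrics have this local property. The example shows that this cannot hold without a global assumption. For $d=3$ the surface is a Steiner surface, which appears in a related role in \cite{KO}.
\end{example}

\section{Convex bodies in dimension three}

In this section we prove Theorem \ref{main3}. Ellipsoids have both properties, so by Theorem \ref{main1} it remains to study flat semialgebraic bodies.

\subsection{The boundary of a flat body}

Let $K\subseteq\R^3$ be a flat semialgebraic convex body, and let $E$ be its set of extreme points. A flat Nash surface contains segments, so the semialgebraic set $E$ has dimension at most one.

Every other boundary point lies in the relative interior of a unique face of dimension one or two. There are finitely many two-dimensional faces, which we call facets, and they contain only finitely many one-dimensional faces. The one-dimensional faces have disjoint relative interiors, so their pairs of endpoints form a semialgebraic set of dimension at most one. Apart from $E$ and finitely many segments, $\partial K$ is therefore the disjoint union of the relative interiors of the facets and finitely many \emph{strips}
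\[
\bigcup_{0<s<1}\,(a(s),b(s)).
\]
Here the segments $[a(s),b(s)]$ are distinct faces that lie in no facet. Each of $a,b:(0,1)\to E$ is constant or a Nash embedding, and they are not both constant.

\begin{lemma}\label{sheets}
Near all but finitely many points of $E$, the boundary $\partial K$ is the union of two sheets
\[
\{\gamma(s)+rv_j(s)\mid r\ge0\},\qquad j=1,2,
\]
where $\gamma$ is a Nash parametrization of $E$, the $v_j$ are Nash, and $\det(v_1,v_2,\gamma')\ne0$. Each sheet comes either from a facet, with $v_j$ constant, or from a strip, with $v_j$ parallel to its segments. At least one of them comes from a strip.
\end{lemma}

\begin{proof}
Discard the points where $E$ is not a Nash arc and the constant values of the maps $a,b$. Also discard the extreme points on the finitely many exceptional segments and on the limits of $[a(s),b(s)]$ as $s\to0,1$. Let $p$ be a remaining point of $E$.

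A facet containing $p$ is bounded by $E$ near $p$, so it forms a sheet with constant $v$ transversal to $\gamma'$. If $p$ is in the closure of a strip, it is an endpoint of one of its segments, being extreme. Each such occurrence gives a sheet with $v=\pm(b-a)$.

Consider a sheet of the second kind, and let $n$ be the inner unit normal of a supporting plane containing the segment with parameter $s_0$. For $0\le r\le1$, the function $s\mapsto\ip n{\gamma(s)+rv(s)}$ is minimal at $s_0$. Hence, at $s_0$,
\begin{equation}\label{normal}
\ip n{\gamma'}=\ip nv=\ip n{v'}=0.
\end{equation}
If $v$ were everywhere parallel to $\gamma'$, this would give $\ip n{\gamma''}=0$, and then $\ip n{\gamma'''}=0$ by minimality. As $s_0$ is arbitrary, $\gamma$ would be planar and the sheet would lie in a facet, which it does not. So after discarding finitely many more points, all sheets at $p$ are embedded half-discs bounded by $\gamma$. They are disjoint off $\gamma$, and $\partial K$ is a topological surface. Hence there are exactly two.

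An arc of extreme points is not straight, so it does not lie in two facets. Say the first sheet comes from a strip. By \eqref{normal}, its tangent plane at $\gamma(s)$ supports $K$. This plane meets $K$ only in the corresponding segment, since that segment lies in no facet. Thus the plane is not parallel to $v_2(s)$, i.e.\ $\det(v_1,v_2,\gamma')\neq0$.
\end{proof}

We next describe the small sections near such a point. Let the first sheet come from a strip, and let $n_j(s)$ be the inner unit normal of the $j$th sheet at $\gamma(s)$. A strip is not planar, so we can choose $s_0$ with $n_1'(s_0)\ne0$. By \eqref{normal}, $n_1'$ is a tangent vector of the first sheet orthogonal to $v_1$. It is therefore not orthogonal to any tangent vector independent of $v_1$. Differentiating \eqref{normal} and using minimality, we get at $s_0$
\begin{equation}\label{second}
\ip{n_1}{\gamma''}>0,\qquad\text{and}\qquad \ip{n_1}{v_1''}\ne0\ \text{ if }\ v_1\times v_1'\neq0.
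\end{equation}

Let $W$ be the open set of $u\in\R^3$ such that $f(s)=\ip u{\gamma(s)}$ has a non-degenerate minimum at some $s_u$ near $s_0$, and $\ip u{v_j(s_u)}>0$ for $j=1,2$. It contains $n_1(s_0)+\eps n_2(s_0)$ for small $\eps>0$. Each $u\in W$ is a positive combination of $n_1(s_u)$ and $n_2(s_u)$, and $\gamma(s_u)$ is the only minimum point of $\ip u\cdot$ on $K$. For $t$ slightly larger than $h_-(u)$, the equation $f(s)=t$ has two solutions $s_-(t)<s_+(t)$ near $s_u$. The section of $K$ at level $t$ is then bounded by the two arcs
\begin{equation}\label{arcs}
c_j(s)=\gamma(s)+\frac{t-f(s)}{\ip u{v_j(s)}}\,v_j(s),\qquad s_-(t)\le s\le s_+(t).
\end{equation}

\subsection{Necessity of the conditions}

Suppose now that the flat body $K$ has algebraic sections. By Lemma \ref{tame}, the analytic germs of $A_u$ are finitely valued for all $u\in W\cap G$.

\begin{lemma}\label{cylinder}
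The segments of each strip are parallel.
\end{lemma}

\begin{proof}
Each strip has a non-constant end, so it occurs as the first sheet in Lemma \ref{sheets}. Suppose its segments are not parallel. By analyticity we may choose $s_0$ above with $v_1\times v_1'\ne0$ at $s_0$. Write $n=n_1(s_0)$, and let $u\in W\cap G$. By \eqref{arcs},
\[
\pm2|u|^2A_u(t)=\int_{s_-(t)}^{s_+(t)}\bigl(\det(u,c_1,c_1')-\det(u,c_2,c_2')\bigr)ds=I_0(t)+tI_1(t)+t^2I_2(t).
\]
Here each $I_k$ is the integral from $s_-(t)$ to $s_+(t)$ of an algebraic form independent of $t$. For $I_2$ this form is
\[
\alpha=\left(\frac{\det(u,v_1,v_1')}{\ip u{v_1}^2}-\frac{\det(u,v_2,v_2')}{\ip u{v_2}^2}\right)ds.
\]
The derivatives $I_k'$ are algebraic. Differentiating twice, we see that $I_2$ differs from $\pm|u|^2A_u''$ by an algebraic function. So $I_2$ is finitely valued, and hence algebraic by Section \ref{prelim}.

Let $\iota$ be the local holomorphic involution that exchanges $s_-$ and $s_+$. By \eqref{second}, it is defined on a fixed complex neighborhood of $s_0$ for all $u$ near $n$, and its only fixed point there is $s_u$. The form $\alpha-\iota^*\alpha$ has the algebraic primitive $I_2(f(s))$. It therefore has no residues.

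By \eqref{normal} and \eqref{second}, $\ip n{v_1(s)}$ has a zero of order exactly two at $s_0$. So for $u$ near $n$, the function $\ip u{v_1(s)}$ has two zeros $\beta_\pm$ near $s_0$. They are distinct unless $u$ is parallel to some $n_1(s)$, and we avoid such $u$. Since $\ip n{v_2(s_0)}\ne0$, they are the only poles of $\alpha$ near $s_0$. Write
\[
\alpha=\frac{\chi_u(s)\,ds}{(s-\beta_+)^2(s-\beta_-)^2}.
\]
As $u\to n$, the holomorphic functions $\chi_u$ converge uniformly near $s_0$, and
\[
\chi_u(s_0)\to\kappa:=\frac{4\det(n,v_1,v_1')}{\ip n{v_1''}^2}\bigg|_{s_0}\ne0.
\]
The residues $\rho_\pm$ of $\alpha$ at $\beta_\pm$ thus satisfy $(\beta_+-\beta_-)^3\rho_\pm\to\mp2\kappa$. In particular, $\rho_+\notin\{0,\rho_-\}$ for $u$ close to $n$.

On the other hand, $\beta_+\ne s_u$ because $\ip u{v_1(s_u)}>0$. Hence $\iota(\beta_+)\ne\beta_+$, and the residue of $\iota^*\alpha$ at $\beta_+$ is $0$ or $\rho_-$. So $\alpha-\iota^*\alpha$ has a non-zero residue at $\beta_+$, which is a contradiction.
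\end{proof}

We shall also use a theorem of Pirola and Schlesinger \cite{PS}: for an irreducible complex plane curve, possibly singular, the projection from all but finitely many points of $\mathbb{P}^2$ has the full symmetric group as its monodromy group.

\begin{proof}[Proof of Theorem \ref{main3}, necessity]
By Lemma \ref{cylinder}, the vectors $v_1,v_2$ in Lemma \ref{sheets} may be taken constant. After a linear change of coordinates, they are the first two standard basis vectors and $\gamma(z)=(\varphi(z),\psi(z),z)$. Then $K$ is locally given by \eqref{chart}. For $u\in W$, the slices $z=\mathrm{const}$ of a small cap are triangles, so
\[
V_u(t)=\frac1{2u_1u_2}\int_{z_-}^{z_+}(t-f(z))^2dz,\qquad A_u(t)=\frac1{u_1u_2}\int_{z_-}^{z_+}(t-f(z))\,dz,
\]
where $z_\pm=s_\pm(t)$. Put $J_k(t)=\int_{z_-}^{z_+}f^k\,dz$. Then $J_0$ and the derivatives $J_k'=t^k(z_+'-z_-')$ are algebraic. The second formula shows that $J_1$ is finitely valued, and hence algebraic, for $u\in W\cap G$. If $K$ is algebraically integrable, the first formula shows that $J_2$ is algebraic for generic $u\in W$ as well.

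Let $k\in\{1,2\}$ be such that $J_k$ is algebraic for generic $u\in W$. Let $\Gamma\subseteq\C^3$ be the irreducible algebraic curve containing $\gamma$. A generic linear projection maps $\Gamma$ birationally onto a plane curve. Apply the theorem of \cite{PS} to the points at infinity of such planes. This gives a dense set of $u\in W$ for which $J_k$ is algebraic and $\ip u\cdot:\Gamma\to\C$ is a finite map with full symmetric monodromy.

For such a $u$, let $z_1(t),\dots,z_m(t)$ be the last coordinates of the points in the fiber over $t$. Their sum is a polynomial, because the map is finite. The function $t^k(z_i'-z_j')$ has an algebraic primitive for one pair $i\ne j$, and by monodromy for all pairs. The same then holds for
\[
m\,t^kz_i'=t^k\sum_jz_j'+\sum_jt^k(z_i'-z_j').
\]
This means that $\ip u{\gamma(z)}^k$ has an algebraic primitive in $z$. The powers $\ip u\cdot^k$ obtained in this way span the homogeneous polynomials of degree $k$. So $K$ is cylindrical of order $1$, and of order $2$ if it is algebraically integrable.
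\end{proof}

\subsection{Sufficiency of the conditions}

\begin{proof}[Proof of Theorem \ref{main3}, sufficiency]
Let $K$ be cylindrical of order $k\in\{1,2\}$. In a neighborhood where \eqref{chart} holds, all extreme points lie on the curve $(\varphi(z),\psi(z),z)$. Hence $K$ is flat, and $\partial K$ decomposes into facets and strips as above. Near a general point of a non-constant end, a strip coincides with one of the two half-cylinders bounding \eqref{chart}. By analyticity, all its segments are parallel. We can thus choose, for each facet or strip $F$, a constant vector $v_F\ne0$ tangent to $F$.

Let $u$ be generic. Write $f=\ip u\cdot$, now as a function on $\R^3$, and put $w=u/|u|^2$ and $\bar v=v/\ip uv$. On $F$ we have the identity of $2$-forms
\[
\det(w,\cdot,\cdot)=df\wedge\det(w,\bar v_F,\cdot),
\]
as one sees by inserting $\bar v_F$ as the first argument. The divergence theorem, followed by Stokes' theorem on each $F$, gives
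\begin{equation}\label{stokes}
V_u(t)=-\int_{\partial K}(t-f)_+\det(w,\cdot,\cdot)=\frac12\sum_F\int_{\partial F}(t-f)_+^2\det(w,\bar v_F,\cdot).
\end{equation}
The boundaries $\partial F$ consist of segments and of Nash arcs in $E$. The segments contribute semialgebraic functions of $(u,t)$. After subdivision, each arc borders two pieces $F$ and $F'$ with opposite orientations. It contributes the integral of $\frac12(t-f)_+^2\,\theta$, where
\[
\theta=\det(w,\bar v_F-\bar v_{F'},\cdot).
\]

Take coordinates \eqref{chart} at a point of the arc, and let $v_1,v_2$ be the directions of the half-cylinders lying in $F$ and $F'$. We compute $\theta$ along the arc modulo multiples of $df$ with coefficients rational in $u$. If $F$ is a strip, then $\bar v_F=\bar v_1$. If $F$ is a facet, then $\bar v_F-\bar v_1$ is tangent to $F$ and orthogonal to $u$, so $\det(w,\bar v_F-\bar v_1,\cdot)$ restricts to a multiple of $df$ on $F$. The same applies to $F'$. Finally, $\det(w-\bar v_2,\bar v_1-\bar v_2,\cdot)$ vanishes on $u^\perp$ and is therefore a multiple of $df$. Altogether, $\theta$ equals $\det(\bar v_2,\bar v_1,\cdot)$ modulo $df$, so
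\[
\theta=R_1(u)\,dz+R_2(u)\,df
\]
along the arc, with $R_1$ and $R_2$ rational.

By assumption, $p\,dz$ has an algebraic primitive near the chosen point whenever $\deg p\le k$. By analyticity this holds along the whole arc, and the primitive is continuous up to the endpoints because the arc has finite length. The part of the arc where $f\le t$ depends semialgebraically on $(u,t)$. Hence the integral of $(t-f)_+^k\,\theta$ is a semialgebraic function of $(u,t)$.

For $k=2$, \eqref{stokes} and continuity now show that $V_u(t)$ is semialgebraic in $(u,t)$, so $K$ is algebraically integrable. For $k=1$, differentiating \eqref{stokes} in $t$ shows that $A_u$ is semialgebraic for generic $u$, so $K$ has algebraic sections.
\end{proof}

\end{document}
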